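\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\abstractname}{Summary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A fixed rhombus on the symmetry axis]{A short proof of the formula for rhombus tilings of a hexagon with a fixed rhombus on the symmetry axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu, Fulmek and Krattenthaler counted the rhombus tilings of a symmetric hexagon in which one rhombus on the symmetry axis is prescribed. We prove their formulas without evaluating any determinant or hypergeometric series. Propp's ``one third'' and the arcsine law follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

A hexagon with angles of $120^\circ$ and integer sides $a,b,c,a,b,c$ can be tiled by rhombi, each made of two equilateral unit triangles. These tilings are pictures of plane partitions in an $a\times b\times c$ box, so by MacMahon's theorem \cite[Secs.~429 and 494]{Mac} their number is
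\begin{equation}\label{eq:Mac}
T(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}.
\end{equation}

What proportion of the tilings use a given rhombus? For large hexagons the answer is due to Cohn, Larsen and Propp \cite{CLP}. Exact answers were prompted by a problem of Propp \cite[Problem~1]{Pro} on the central rhombus. This article concerns the exact answer of Ciucu, Fulmek and Krattenthaler \cite{CFK,FK} for hexagons with sides $L,M,L,L,M,L$. Draw the sides of length $M$ vertically and call the line through their midpoints the \emph{axis}. The lattice rhombi in the hexagon whose long diagonal lies on the axis are numbered from left to right (see Figure~\ref{fig}). With $(a)_k=a(a+1)\cdots(a+k-1)$ and $(a)_0=1$, put
\begin{multline}\label{eq:P}
P(N,m,l)=\frac{m\binom{m+N}{m}\binom{m+N-1}{m}}{\binom{2m+2N-1}{2m}}\\
\times\sum_{e=0}^{l-1}(-1)^e\binom Ne
\frac{(N-2e)\,(\frac12)_e}{(m+e)(m+N-e)\,(\frac12-N)_e}.
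\end{multline}
For $m=0$, the factor $m$ is to be cancelled against the denominator of the term $e=0$, so that $P(N,0,l)=1$.

\begin{thm}\label{thm:even}
For integers $m\ge0$ and $1\le l\le N$, the hexagon with $L=N$ and $M=2m$ has exactly $P(N,m,l)\,T(N,N,2m)$ tilings that use the $l$-th rhombus on the axis.
\end{thm}

\begin{thm}\label{thm:odd}
For integers $m\ge1$ and $1\le l\le N$, the hexagon with $L=N+1$ and $M=2m-1$ has exactly $P(N,m,l)\,T(N+1,N+1,2m-1)$ tilings that use the $l$-th rhombus on the axis.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.69cm,y=.4cm]
\fill[gray!40] (0,0)--(1,1)--(2,0)--(1,-1)--cycle;
\foreach \X/\Y in {1/0,2/-3,2/3,3/-4,3/-2,3/4,4/-3,4/1,5/0}
 {\draw (\X-1,\Y)--(\X,\Y+1)--(\X+1,\Y)--(\X,\Y-1)--cycle;}
\foreach \X/\Y/\Z in {0/1/2,1/2/1,2/1/2,3/2/3,4/3/2,5/2/1,%
 0/-1/-2,1/-2/-1,2/-1/0,3/0/-1,4/-1/-2,5/-2/-1}
 {\draw (\X,\Y-1)--(\X,\Y+1)--(\X+1,\Z+1)--(\X+1,\Z-1)--cycle;
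  \draw[ultra thick] (\X,\Y)--(\X+1,\Z);}
\draw[dashed] (-.6,0)--(6.6,0);
\end{tikzpicture}
\caption{A tiling with $L=3$, $M=2$, and its two paths. The first rhombus on the axis is shaded.}
\label{fig}
\end{figure}

The central rhombus was treated by Ciucu and Krattenthaler \cite{CK} and by Helfgott and Gessel \cite{HG}. The proof for general $l$, outlined in \cite{CFK} and given in full by Fulmek and Krattenthaler \cite{FK}, is the only earlier one known to us; the recent extension \cite{BCL} quotes the two theorems from there. That proof splits the hexagon by Ciucu's factorization theorem \cite{Ciu} and evaluates a determinant for each half. The harder determinant requires two families of factors, several hypergeometric identities, a block decomposition at special values of $m$, and Lagrange interpolation. For a rhombus in arbitrary position, Fischer \cite{Fis} and Johansson \cite{Joh} found triple sums, which would still have to be reduced to \eqref{eq:P}. Sch\"onfelder \cite{Sch} has recently derived recurrences from Fischer's sum, with the help of computer algebra, to prove Krattenthaler's ``$1/3$-phenomenon''.

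Our proof computes the proportion directly, for both parities of $M$ at once. Its only inputs are \eqref{eq:Mac} and the standard count of tilings by nonintersecting paths. The sum in \eqref{eq:P} turns out to telescope, and its terms come from one polynomial whose zeros can be read off from the equation $H^{-1}H=I$.

Some of the ideas have precedents. Step~2 below is the one-point case of the Eynard--Mehta formula \cite{EM}, which Duits and Kuijlaars \cite{DK} combine with Laurent polynomials and reproducing kernels. The use of symmetry in Step~3 is a linear counterpart of the factorization theorem. Closest in spirit is \cite{HG}, where the central rhombus is handled by a rank-one change of a different Hankel matrix (of power sums) and by telescoping Jacobi's determinant identity. Differences of proportions for neighbouring hexagons are also used in \cite{Sch}. Our key lemma is an identity of Christoffel--Darboux type, and we prove it by locating zeros, as one does for Cauchy's determinant.

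The same lemma gives the two consequences stated in \cite{CFK}. The first is the solution of Propp's problem \cite{CK,HG}. We obtain it from a relation, \eqref{eq:three} below, which says that the proportions for three suitable hexagons add up to~$1$. We have not seen this relation elsewhere.

\begin{cor}\label{cor}
If $n\ge1$ and $(L,M)$ is $(2n-1,2n)$ or $(2n,2n-1)$, then the proportion of tilings that use the central rhombus is $1/3$.
\end{cor}

The second is the arcsine law, which we obtain from a Riemann sum.

\begin{thm}\label{thm:arcsin}
Let $N\to\infty$, $m/N\to a$ and $l/N\to b$, where $a\ge0$ and $0<b<1$. For the hexagons of Theorems~\ref{thm:even} and~\ref{thm:odd}, the proportion of tilings that use the $l$-th rhombus on the axis tends to
\begin{equation}\label{eq:arcsin}
\frac2\pi\arcsin\sqrt{\frac{b(1-b)}{(a+b)(a-b+1)}}.
\end{equation}
\end{thm}

Section~2 derives all four statements from Lemma~\ref{lem}, and Section~3 proves that lemma.

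\section{The proofs}

\noindent{\sc Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}.}
If $m=0$, the hexagon is a large rhombus, and its only tiling uses every rhombus on the axis. So let $m\ge1$. Set $\eps=1$ for Theorem~\ref{thm:even} and $\eps=0$ for Theorem~\ref{thm:odd}, so that
\[
L=N+1-\eps,\qquad M=2m-1+\eps,
\]
and put $r=N+1-l$. By \eqref{eq:Mac}, we have to show that the proportion $\rho$ of tilings that use the $l$-th rhombus is $P(N,m,l)$.

\medskip
\emph{Step 1. From tilings to paths.}
Choose coordinates in which the axis has height $0$, the vertical lattice lines of the hexagon have abscissae $0,1,\dots,2L$, and a vertical unit edge has length $2$. The unit edges of the two vertical sides then have their midpoints at the heights in
\[
Y=\{-(M-1),\,-(M-3),\,\dots,\,M-1\}.
\]
In each tile with vertical sides, join the midpoints of these sides. This is the standard bijection between tilings and families of $M$ vertex-disjoint paths with steps $(1,\pm1)$, running from $(0,h)$ to $(2L,h)$ for $h\in Y$.

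The $l$-th rhombus on the axis has centre $Q=(2l-\eps,0)$. It is a tile exactly when its vertical diagonal is not a side of a tile, that is, when no path visits $Q$. Note that $Q$ is $2r-\eps$ steps away from the right side.

\medskip
\emph{Step 2. Deleting a vertex.}
We use the Lindstr\"om--Gessel--Viennot theorem \cite{Lin,GV} in the following form. Suppose that, in a finite acyclic directed graph, vertex-disjoint paths can join $S_1,\dots,S_M$ to $E_1,\dots,E_M$ only by joining each $S_i$ to $E_i$. Then the number of such families is the determinant whose $(i,j)$-entry counts the paths from $S_i$ to $E_j$. Our paths cannot change order without meeting, so this applies both before and after the vertex $Q$ is deleted.

Let $w=z+z^{-1}$, write $[z^k]$ for the coefficient of $z^k$, and for $g,h\in Y$ put
\[
A_{gh}=[z^{g-h}]\,w^{2L},\qquad
u_g=[z^g]\,w^{2l-\eps},\qquad
v_h=[z^{-h}]\,w^{2r-\eps}.
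\]
There are $A_{gh}$ paths from $(0,g)$ to $(2L,h)$, and $u_gv_h$ of them visit $Q$. In particular $\det A$ is the number of all tilings, so $A$ is invertible. Since $uv^{\mathsf T}$ has rank one,
\begin{equation}\label{eq:rankone}
\rho=\frac{\det(A-uv^{\mathsf T})}{\det A}=1-v^{\mathsf T}A^{-1}u.
\end{equation}

\medskip
\emph{Step 3. Using the symmetry.}
Let $V$ be the span of the monomials $z^h$, $h\in Y$. By the definition of $A$ and $u$, the Laurent polynomial $f=\sum_{h\in Y}(A^{-1}u)_h\,z^h$ is the unique element of $V$ with
\begin{equation}\label{eq:f}
[z^g]\bigl(w^{2L}f-w^{2l-\eps}\bigr)=0\qquad\text{for all }g\in Y.
\end{equation}
As $Y=-Y$ and $w$ is invariant under $z\mapsto z^{-1}$, uniqueness shows that $f$ is invariant too. The invariant elements of $V$ have the basis $z^{2j+\eps}+z^{-2j-\eps}$, $0\le j<m$, and hence, by triangularity, the basis $w^{2j+\eps}$, $0\le j<m$. So we may write $f=\sum_{j=0}^{m-1}\lambda_jw^{2j+\eps}$.

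Let $B(k)=\binom{2k}{k}=[z^0]\,w^{2k}$. By \eqref{eq:f}, the product of $w^{2L}f-w^{2l-\eps}$ with any element of $V$ has constant term $0$. Taking the element $w^{2i+\eps}$ and recalling that $L+\eps=l+r$, we get
\begin{equation}\label{eq:system}
\sum_{j=0}^{m-1}B(l+r+i+j)\,\lambda_j=B(l+i),\qquad 0\le i<m.
\end{equation}
Likewise, \eqref{eq:rankone} becomes
\begin{equation}\label{eq:rho}
\rho=1-[z^0]\bigl(w^{2r-\eps}f\bigr)=1-\sum_{j=0}^{m-1}B(r+j)\,\lambda_j.
\end{equation}
The parameter $\eps$ has disappeared, which is why the two theorems have the same proportion.

\medskip
\emph{Step 4. Telescoping.}
Extend $B$ to real $s>-\frac12$ by $B(s)=\Gamma(2s+1)/\Gamma(s+1)^2$. Then $B(s)>0$, and for integers $k\ge0$,
\begin{equation}\label{eq:B}
B(s+k)=B(s)\,\frac{4^k\,(s+\frac12)_k}{(s+1)_k}.
\end{equation}
For any integers $m,n\ge0$, let $H_{m,n}=\bigl(B(n+i+j)\bigr)_{0\le i,j<m}$. This matrix is invertible, being the Gram matrix of the linearly independent real functions $w^{n+2i}$ on the circle $|z|=1$. Define
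\[
K_{m,n}(s,t)=\sum_{i,j=0}^{m-1}B(s+i)\,\bigl(H_{m,n}^{-1}\bigr)_{ij}\,B(t+j),
\]
so that $K_{0,n}=0$. This function is symmetric in $s$ and $t$, and the equation $H_{m,n}^{-1}H_{m,n}=I$ gives
\begin{equation}\label{eq:rep}
K_{m,n}(s,n+k)=K_{m,n}(n+k,s)=B(s+k),\qquad 0\le k<m.
\end{equation}
For integers $m,x,y\ge0$, put
\[
p(m;x,y)=1-K_{m,x+y}(x,y).
\]
Then \eqref{eq:system} and \eqref{eq:rho} say that $\rho=p(m;l,r)$. Moreover $p(m;x,y)=p(m;y,x)$, and
\begin{equation}\label{eq:boundary}
p(0;x,y)=1,\qquad p(m;0,y)=0\quad(m\ge1),
\end{equation}
the latter by \eqref{eq:rep} with $s=k=0$. The one further fact that we need is proved in Section~3.

\begin{lem}\label{lem}
For integers $m,x,y\ge0$ with $m+y>0$,
\begin{equation}\label{eq:key}
p(m;x+1,y)-p(m+1;x,y)=\frac{B(m)B(x)B(y)}{B(m+x+y)}\cdot\frac{y}{m+y}.
\end{equation}
\end{lem}

Let $m\ge1$, and subtract from \eqref{eq:key} the same equation with $x$ and $y$ interchanged. The term $p(m+1;x,y)$ cancels, leaving
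\begin{equation}\label{eq:step}
p(m;x+1,y)-p(m;x,y+1)=\frac{B(m)B(x)B(y)}{B(m+x+y)}\cdot\frac{m(y-x)}{(m+x)(m+y)}.
\end{equation}
Sum this over $(x,y)=(e,N-e)$ for $e=0,\dots,l-1$. The left side telescopes to $p(m;l,r)-p(m;0,N+1)=\rho$, so
\begin{equation}\label{eq:final}
\rho=\sum_{e=0}^{l-1}\frac{B(m)B(e)B(N-e)}{B(m+N)}\cdot\frac{m(N-2e)}{(m+e)(m+N-e)}.
\end{equation}
This is \eqref{eq:P} term by term. Indeed,
\[
\frac{B(m)B(N)}{B(m+N)}=\frac{\binom{m+N}{m}^2}{\binom{2m+2N}{2m}}
=\frac{\binom{m+N}{m}\binom{m+N-1}{m}}{\binom{2m+2N-1}{2m}},
\]
and \eqref{eq:B} gives
\[
\frac{B(e)B(N-e)}{B(N)}=\frac{(\frac12)_e\,(N-e+1)_e}{e!\,(N-e+\frac12)_e}
=(-1)^e\binom Ne\frac{(\frac12)_e}{(\frac12-N)_e}.
\]
Both theorems follow.\qed

\bigskip
\noindent{\sc Proof of Corollary~\ref{cor}.}
We show that, for all positive integers $m,x,y$,
\begin{equation}\label{eq:three}
p(m;x,y)+p(x;y,m)+p(y;x,m)=1.
\end{equation}
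Fix $m\ge1$, and denote the left side by $S(x,y)$, now allowing $x,y\ge0$. Apply \eqref{eq:step} to the first summand and \eqref{eq:key} to the other two. This shows that $S(x+1,y)-S(x,y+1)$ equals
\[
\frac{B(m)B(x)B(y)}{B(m+x+y)}
\left(\frac{m(y-x)}{(m+x)(m+y)}-\frac{m}{m+x}+\frac{m}{m+y}\right)=0.
\]
Hence $S(x,y)=S(0,x+y)$, which for $x+y\ge1$ is $0+1+0$ by \eqref{eq:boundary}. This proves \eqref{eq:three}. For both hexagons of the corollary we have $N=2n-1$ and $m=l=r=n$, and \eqref{eq:three} gives $3\,p(n;n,n)=1$.\qed

\bigskip
\noindent{\sc Proof of Theorem~\ref{thm:arcsin}.}
First let $a>0$. If $t_e$ is the $e$-th term of \eqref{eq:final}, then $\rho=\int_0^{l/N}Nt_{\lfloor N\xi\rfloor}\,d\xi$. By Stirling's formula, $B(k)\sim4^k/\sqrt{\pi(k+1)}$. Since $b<1$, the integrand is therefore $O(\xi^{-1/2})$, uniformly for large $N$, and dominated convergence gives
\[
\rho\longrightarrow\frac{\sqrt{a(a+1)}}{\pi}\int_0^b
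\frac{(1-2\xi)\,d\xi}{\sqrt{\xi(1-\xi)}\,(a+\xi)(a+1-\xi)}.
\]
With $\eta=\sqrt{\xi(1-\xi)}$, the expression under the integral sign is $2\,d\eta/(a(a+1)+\eta^2)$. So the limit is
\[
\frac2\pi\arctan\sqrt{\frac{b(1-b)}{a(a+1)}},
\]
which is \eqref{eq:arcsin} because $a(a+1)+b(1-b)=(a+b)(a-b+1)$.

Now let $a=0$. Fix $0<\delta<b$ and put $k=\lfloor\delta N\rfloor$. The right side of \eqref{eq:key} is nonnegative, so for large $N$,
\[
1\ge\rho=p(m;l,r)\ge p(m+k;l-k,r).
\]
By the first case, the last quantity tends to \eqref{eq:arcsin} with $\delta/(1-\delta)$ and $(b-\delta)/(1-\delta)$ in place of $a$ and $b$. Letting $\delta\to0$, we find that $\rho\to1$, as required.\qed

\section{Proof of Lemma~\ref{lem}}

Put $n=x+y$. The left side of \eqref{eq:key} is $D(x,y)$, where
\[
D(s,t)=K_{m+1,n}(s,t)-K_{m,n+1}(s+1,t).
\]
Keeping $m$ and $n$ fixed, we determine $D(s,t)$ for all real $s,t>-\frac12$.

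\medskip
\emph{Step 1. The zeros.}
By definition, $D(s,t)$ is a linear combination of the products $B(s+i)B(t+j)$ with $0\le i,j\le m$. So, by \eqref{eq:B}, it is $B(s)B(t)/\bigl((s+1)_m(t+1)_m\bigr)$ times a polynomial of degree at most $m$ in each of $s$ and $t$. For $0\le k<m$, equation \eqref{eq:rep} gives
\begin{align*}
D(n+k,t)&=B(t+k)-B(t+k)=0,\\
D(s,n+1+k)&=B(s+1+k)-B(s+1+k)=0.
\end{align*}
These zeros account for the full degree in each variable. Hence, for some constant $\kappa$,
\begin{equation}\label{eq:D}
D(s,t)=\kappa\,B(s)B(t)\,\frac{(n-s)_m\,(n+1-t)_m}{(s+1)_m\,(t+1)_m}.
\end{equation}

\medskip
\emph{Step 2. The constant.}
By \eqref{eq:rep}, $D(s,n)=B(s)-K_{m,n+1}(s+1,n)$. The last term is a linear combination of $B(s+1),\dots,B(s+m)$, and \eqref{eq:B} shows that $B(s+k)/B(s)\to0$ as $s\to-\frac12$ whenever $k\ge1$. Thus $D(s,n)/B(s)\to1$. Taking the same limit in \eqref{eq:D} and using \eqref{eq:B} once more, we obtain
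\[
1=\kappa\,B(n)\,\frac{(n+\frac12)_m\,m!}{(\frac12)_m\,(n+1)_m}=\kappa\,\frac{B(m+n)}{B(m)}.
\]

Finally, at $(s,t)=(x,y)$ the fraction in \eqref{eq:D} is
\[
\frac{(y)_m\,(x+1)_m}{(x+1)_m\,(y+1)_m}=\frac{y}{m+y},
\]
and \eqref{eq:key} follows.\qed

\end{document}
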